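\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{subs}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Pic}{\operatorname{Pic}}
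\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}

\title{Exceptional log del Pezzo surfaces and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The cyclic cover defined by a complement of minimal index on an exceptional log del Pezzo surface with standard coefficients is proved to be birational to a K3 surface. This classifies such log surfaces in terms of purely non-symplectic automorphisms. As an application, the minimal indices of complements on log del Pezzo surfaces, and of non-klt complements on three-dimensional log terminal singularities, are determined. They are the numbers $n$ with $\varphi(n)\le 20$ other than $33$, $38$, $40$, $44$ and $60$.
\end{abstract}
\maketitle

\section*{\bf Introduction}

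Shokurov's theory of complements \cite{Sh1}, \cite{Sh2} separates log Fano varieties into two classes. The non-exceptional ones have complements of small index, and the exceptional ones are expected to admit a classification \cite[\S 2]{PrSh}. A three-dimensional log terminal singularity or Fano contraction leads by adjunction to a pair $(S,D)$, where $S$ is a surface, $D$ has standard coefficients and $-(K_S+D)$ is nef and big. In this paper the term {\it log del Pezzo surface} refers to such pairs.

The exceptional pairs having a divisor of discrepancy at most $-6/7$ were classified in \cite{Sh2}, \cite{KudLd}. For the other ones, the case $\delta=0$, Kudryavtsev \cite{Kud} constructed models of Picard number one or two and left their classification open. Their minimal indices were bounded explicitly much later (see \cite{Liu} for $D=0$). Recently Loginov \cite{Log} showed that the cyclic cover defined by a complement of minimal index $n$ has geometric genus one. He deduced that $\varphi(n)\le 20$ and $n\ne 60$, where $\varphi$ is Euler's function. For $n=66$ he proved that the cover is birational to a K3 surface, and used this to classify the pairs of index $66$.

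A surface of geometric genus one may be irregular, properly elliptic or of general type. The main result of this paper, proved in \S 2, is that none of this happens: {\it for every exceptional log del Pezzo surface and every complement of minimal index the cover is birational to a K3 surface} (theorem \ref{main}). The proof does not depend on $n$ or $\delta$.

In \S 3 all exceptional log del Pezzo surfaces are recovered from the K3 surfaces with a purely non-symplectic automorphism, which were classified by Brandhorst and Hofmann \cite{BH}. The result is a one-to-one correspondence with numerical data on the quotient surfaces (theorem \ref{class}). We do not expand it into tables, and for the indices $n\le 6$ exceptionality remains a separate condition. The pattern of such a classification is the work of Alexeev and Nikulin \cite{AN} on del Pezzo surfaces of Gorenstein index two. Another precedent is that the Milnor fibres of certain quasihomogeneous singularities compactify to K3 surfaces \cite{Pin}, \cite{Sai}.

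In \S 4 we compute the set of minimal indices of log del Pezzo surfaces, which is the set $\mathcal N_2(\Phi_{\bf sm})$ of \cite{PrSh}. It is
$$
\mathcal N=\{1,2,\dots,22,\ 24,25,26,27,28,\ 30,32,34,36,\ 42,48,50,54,66\}.
$$
The same set governs three-dimensional log terminal singularities (corollary \ref{three}). Thus the indices $33$, $38$, $40$ and $44$ of the list in \cite{Log}, which are realized by pairs with $K_S+D\equiv 0$, do not occur in either problem.

\section{\bf Preliminary facts and results}

We work over $\CC$ and follow the terminology of \cite{KM}, \cite{PrLect}. The Kawamata--Viehweg theorem is used in its two-dimensional form, which needs no normal crossing assumption: if $N$ is a nef and big $\QQ$-divisor on a smooth projective surface, then $H^i(K+\up N)=0$ for $i>0$ \cite{Sak}.

\begin{definition}
Let $(S,D)$ be a projective klt log surface with {\it standard} coefficients, that is, with coefficients $1-1/m$, $m\in\ZZ_{>0}$. Put $L=-(K_S+D)$. The pair is a {\it log del Pezzo surface} if $L$ is nef and big.

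An {\it $n$-complement} is a boundary $D^+\ge D$ such that $(S,D^+)$ is log canonical and $n(K_S+D^+)\sim 0$. For standard coefficients this agrees with the definition of \cite{Sh1}. The least possible $n$ is the {\it minimal index} of $(S,D)$. The pair is {\it exceptional} if it has a complement and all its complements are klt.
\end{definition}

\begin{theorem}\label{reg}
{\rm(\cite{Sh2}, \cite[corollary 2.6]{Kud})}
A non-exceptional log del Pezzo surface has a non-klt $n$-complement with $n\in\{1,2,3,4,6\}$.
\end{theorem}

A {\it K3 pair of order $n$} is a K3 surface $X$ together with a group $G$ of automorphisms of order $n\ge 2$ acting faithfully on $H^0(K_X)$.

\begin{theorem}\label{k3}
{\rm(\cite{MO}, \cite{BH})}
For a K3 pair of order $n$ the surface $X$ is projective and $\rho(X)\le 22-\varphi(n)$. The K3 pairs form $587$ deformation classes. If $\varphi(n)\ge 12$, then each class consists of one pair. For each of the orders $19$, $33$, $40$, $44$ there is exactly one class.
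\end{theorem}

\begin{definition}
An $n$-complement $D^+$ is called {\it initial} if $(S,D^+)$ is klt and $H^0(S,\down{jL})=0$ for $0<j<n$.
\end{definition}

On an exceptional pair the initial complements are exactly the complements of minimal index (cf. \cite[lemma 2.3]{Log}). Indeed, let $g$ be a non-zero section of $\down{jL}$. If $D+\frac1j(\dv g+jL)$ were not klt, a convex combination of it with a complement would be a non-klt complement. So it is a $j$-complement.

\begin{subs}\label{cover}
The following notation is kept throughout the paper. Let $D^+$ be an initial $n$-complement and let $K_S=\dv\omega_0$. Then $D^+=D+\frac1n(\dv f+nL)$ for some $f\in H^0(\down{nL})$. Put $\theta=f^{1/n}$. If $f$ were a $k$-th power with $1<k\mid n$, its root would be a section of $\down{(n/k)L}$. So $\CC(S)(\theta)$ is a field, with cyclic Galois group $G$ of order $n$ over $\CC(S)$. Let $V$ be a smooth projective $G$-equivariant model of this field with a morphism $\pi\colon V\to S$. We call $V$ {\it the cover}. Put
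$$
\omega=\pi^*\omega_0/\theta,\qquad C=\dv\omega,\qquad W=\pi^*(D^+-D)=\dv\theta+\pi^*L .
$$
The $n$-canonical form $\omega^n=\omega_0^n/f$ has divisor $-nD^+$ on $S$. Let $\chi$ be the character of $\omega$. An eigenvector of $G$ with character $\chi^j$ is said to have {\it weight} $j$. Thus the functions of weight $j$ are $g\theta^{-j}$, $g\in\CC(S)$.

A prime divisor on $V$ and its valuation are denoted by the same letter $v$. For a rational differential form $\eta$ the symbol $v(\eta)$ means the {\it logarithmic} order, that is, the order of $\eta$ along $v$ as a section of $\Omega^\bullet_V(\log v)$. Put
$$
\alpha_v=v(\omega)=1+\ord_vC,\qquad w_v=\ord_vW\ge 0 .
$$
The restriction of $v$ to $\CC(S)$ is $e_v\ord_P$, where $P$ is a prime divisor over $S$ and $e_v$ is the order of the inertia group. Logarithmic orders are multiplied by $e_v$ under pull-back. Hence $\alpha_v/e_v$ is the log discrepancy of $P$ with respect to $(S,D^+)$. It is positive, so $C\ge 0$.

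We call $v$ {\it visible} if $P$ is a curve on $S$. In this case let $1-1/m_v$ be the coefficient of $P$ in $D$. Then
\begin{equation}\label{em}
\alpha_v+w_v=e_v/m_v .
\end{equation}
The coefficient of $P$ in $L$ lies in $\ZZ+1/m_v$. If $w_v=0$, this coefficient is $-\ord_P(f)/n$, whose denominator is $e_v$. So a visible divisor with $w_v=0$ has $\alpha_v=1$. Finally, $\Supp W$ is the full preimage of $\Supp(D^+-D)$. Hence a $\pi$-exceptional curve meeting $\Supp W$ is contained in it.
\end{subs}

\begin{lemma}\label{round}
Let $v$ be visible and let $h\ne 0$ be a rational function or form of weight $j\in\ZZ$. Then $v(h)+jw_v$ is an integral multiple of $\alpha_v+w_v$. In particular, $v(h)>-\alpha_v-(j+1)w_v$ implies $v(h)\ge -jw_v$.
\end{lemma}
\begin{proof}
Write $h=\theta^{-j}\pi^*g$. Then
\begin{equation}\label{sect}
v(h)+jw_v=e_v(\ord_Pg+j\ord_PL),
\end{equation}
where the order of a form is logarithmic. The right side lies in $(e_v/m_v)\ZZ$, and it remains to use \eqref{em}.
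\end{proof}

\begin{lemma}\label{key}
Let $h$ be a non-constant rational function of weight $j$, where $0\le j\le n-1$. Then there is a visible divisor $v$ such that
$$
v(h\omega)\le -(j+1)w_v .
$$
In particular, $v(h)<-jw_v$.
\end{lemma}
\begin{proof}
Otherwise lemma \ref{round} and \eqref{sect} show that $h\theta^j\in H^0(S,\down{jL})$. This space is zero for $j>0$ and consists of constants for $j=0$.
\end{proof}

A holomorphic $2$-form has positive logarithmic order along every divisor. So lemma \ref{key} contains the equality $p_g(V)=1$ of \cite[lemma 2.4]{Log}.

\section{\bf Main theorem on the covers}

\begin{theorem}\label{main}
Let $(S,D)$ be a projective klt log surface with standard coefficients such that $-(K_S+D)$ is big. Let $D^+$ be an initial $n$-complement, for example a complement of minimal index on an exceptional log del Pezzo surface. Then the minimal model $X$ of the cover is a K3 surface, and $(X,G)$ is a K3 pair of order $n$. The pair $(S,D^+)$ is crepant birational to $(X/G,\Delta)$, where $\Delta$ is the branch divisor with its standard coefficients.
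\end{theorem}

The proof consists of two propositions. Bigness is needed only in the first one.

\begin{proposition}\label{q}
If $L$ is big, then $q(V)=0$.
\end{proposition}
\begin{proof}
The pair $(S,D^+)$ is klt, $K_S+D^+\equiv 0$ and $D^+$ is big. So $S$ is of Fano type, hence rational, and $V$ has no non-zero invariant holomorphic $1$-forms. Suppose that $q(V)>0$. Choose a holomorphic $1$-form $\eta\ne 0$ of weight $a$, $1\le a\le n-1$, with $a$ as small as possible. Put $b=n-a$. If $v$ is visible and $w_v>0$, then $v(\eta)+aw_v>0$, and lemma \ref{round} gives
\begin{equation}\label{eta}
\alpha_v-v(\eta)\le (a-1)w_v .
\end{equation}

{\it A form of the second kind.}
Let $W_+$ be the positive part of the Zariski decomposition of $W$. It is nef, big and $G$-invariant, and $0\le W_+\le W$. Its reduced support $H$ equals $\up{\varepsilon W_+}$ for small $\varepsilon>0$. Hence $H^1(\OO_V(C+H))=0$. Consider the exact sequence of analytic sheaves
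$$
0\longrightarrow\CC\longrightarrow\OO_V(C+H)\longrightarrow d\,\OO_V(C+H)\longrightarrow 0 .
$$
The class of $\overline\eta$ in $H^1(V,\CC)$ has weight $b$, and it comes from a global section $\beta$ of weight $b$ of the last sheaf. Thus $\beta$ is a rational $1$-form whose local primitives lie in $\OO_V(C+H)$. It is not holomorphic, since its class is non-zero and of type $(0,1)$.

Let $v$ be visible. If $w_v=0$, then $\beta$ and $\eta\wedge\beta/\omega$ are regular along $v$. If $w_v>0$, then $v(\beta)\ge-\alpha_v$, and lemma \ref{round} gives
\begin{equation}\label{beta}
v(\beta)\ge -bw_v .
\end{equation}
By \eqref{eta} and \eqref{beta} the function $\eta\wedge\beta/\omega$, of weight $a+b-1=n-1$, has order at least $-(n-1)w_v$ along every visible $v$. By lemma \ref{key} it is zero.

Now we argue as in the Castelnuovo--de Franchis theorem. We have $\beta=\xi\eta$ with a non-constant function $\xi$, and $d\xi\wedge\eta=0$. The functions $g$ with $dg\wedge\eta=0$ form a $G$-stable subfield of transcendence degree one, which is algebraically closed in $\CC(V)$. Let $Z$ be the corresponding smooth projective curve. Since $\eta$ and $\beta$ are closed, they are the pull-backs of forms $\eta_Z$ and $\beta_Z$ on $Z$. The form $\eta_Z$ is holomorphic. So $Z$ has positive genus, and we get an equivariant morphism $\nu\colon V\to Z$ with connected fibres. The form $\beta_Z$ has poles but no residues. There are two cases.

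{\bf Case I.} Assume that $2a>n$, that is, $2b\le n-1$. Let $A\ne 0$ be the polar divisor of the local primitives of $\beta_Z$. By \eqref{beta} and the regularity of $\beta$ along the other visible divisors, $\ord_v\nu^*A\le bw_v$ for every visible $v$. The primitives are defined up to constants. So their squares define a non-zero section of $\OO_Z(2A)/\OO_Z(A)$ of weight $2b$.

By Serre duality and the choice of $a$, all weights of $H^1(\OO_Z)$ lie between $1$ and $b$. The same holds for its quotient $H^1(\OO_Z(A))$. Therefore our section lifts to a function $h\in H^0(\OO_Z(2A))$ of weight $2b$. Then $v(\nu^*h)\ge-2bw_v$ for every visible $v$, contrary to lemma \ref{key}.

{\bf Case II.} Assume that $2a\le n$. We shall construct a function of weight $2a-2$ contradicting lemma \ref{key}. Its prototype is the Weierstrass function on the fibres of an elliptic fibration.

Let $E$ be the sum of the horizontal curves in $\Supp W\cup\Exc\pi$. Since $W$ is big, $E\ne 0$. Take a finite $G$-stable set $Z_0\subset Z$ containing the zeros of $\eta_Z$ and the images of the vertical curves in $\Supp W\cup\Exc\pi$, such that $\nu$ is smooth and $E$ is \'etale over $Z\setminus Z_0$. After equivariant blow-ups over $Z_0$ we may assume that $E$ is smooth and $\Pi=E+\nu^{-1}(Z_0)_{\rm red}$ has simple normal crossings. Put
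$$
M=C+\Pi-\nu^*(\dv\eta_Z+Z_0)\sim K_V+\Pi-\nu^*(K_Z+Z_0).
$$
This divisor is supported in $\Pi$, and its coefficient along $v\subset\Pi$ is $\alpha_v-v(\eta)$. Here $v(\eta)=0$ for $v\subset E$ and $v(\eta)\ge 1$ for vertical $v$. Hence $M\le C+E$, with equality along the components of $E$. By adjunction and the Hurwitz formula, the map
$$
h\longmapsto \Res_E(h\omega)/\eta|_E
$$
is an isomorphism $\OO_E(M)\to\OO_E$. The preimage $\sigma$ of $1$ has weight $a-1$.

The general fibre of $\nu$ has positive genus, because $p_g(V)>0$. So the $(K_V+\Pi)$-minimal model program over $Z$ ends with a birational morphism $\mu\colon V\to V_1$ such that $(V_1,\mu_*\Pi)$ is dlt and $\mu_*M$ is nef over $Z$. Write $M=\mu^*\mu_*M+F$, where $F\ge0$ lies over $Z_0$. Let $E_i$ be a component of $E$. The curve $\mu(E_i)$ is normal. Each of its points over $Z_0$ lies on a vertical component of $\mu_*\Pi$, and hence has coefficient $1$ in the different. By adjunction $\mu_*M\cdot\mu(E_i)\ge 0$. Since $M\cdot E_i=0$, we get $F\cdot E_i\le 0$. So $F$ is disjoint from $E$.

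Let $M_+$ be the average of $M-F$ over $G$. It is nef over $Z$, it satisfies $M_+\le M$, and it coincides with $M$ near $E$. In particular, it has non-negative degree on every component of $\Pi$. For $0<\varepsilon\ll1$ take the coefficientwise maximum
$$
N=\max(M_+,\varepsilon W_+).
$$
This divisor is effective, big, $G$-invariant and supported in $\Pi$. It is nef by the argument of \cite{Ba}: for a component $v$ of $\Pi$, one of the effective divisors $N-M_+$ and $N-\varepsilon W_+$ does not contain $v$, so $N\cdot v\ge 0$. Therefore $H^1(\OO_V(C+\up N))=0$, and the restriction
$$
H^0(\OO_V(C+E+\up N))\longrightarrow H^0(\OO_E(C+E+\up N))
$$
is surjective. Near $E$ we have $2M\le C+E+\up N$, with equality along the components of $E$. So $\sigma^2$ gives a non-zero element of the right side. Lift it to a function $h$ of weight $2a-2$. This function has poles along $E$, so it is non-constant.

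Let $v$ be visible. If $w_v=0$, then $v\not\subset E$ and $\ord_vC=0$. Hence $\ord_vM\le 0$, $\ord_vN=0$ and $v(h\omega)>0$. If $w_v>0$, then by \eqref{eta}
$$
v(h\omega)\ge-\ord_vN\ge-\max(a-1,\varepsilon)\,w_v>-(2a-1)w_v .
$$
In the first inequality we used that $N$ has integral coefficients along $E$. Since $0\le 2a-2\le n-2$, this contradicts lemma \ref{key}.
\end{proof}

\begin{proposition}\label{triv}
If $q(V)=0$, then the minimal model of $V$ is a K3 surface. Moreover, $H^1(\OO_{W_{\rm red}})=0$.
\end{proposition}
\begin{proof}
For $j\in\ZZ$ put $\cL_j=\OO_S(\down{jL})\theta^{-j}$. By \eqref{sect} this is the sheaf on $S$ of functions $h$ of weight $j$ with $v(h)\ge-jw_v$ for visible $v$. We have $\cL_i\cL_j\subset\cL_{i+j}$. For $j\le 0$ the sheaf $\cL_j$ lies in $\cA=\pi_*\OO_V$. For $j<0$ its local sections satisfy $\dv h\ge -jW$, so they vanish on $\Supp W$. Put
$$
\cI=\cL_{-1}\oplus\dots\oplus\cL_{-n}\subset\cA .
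$$

{\it Step $1$.} Since $D$ is standard, $K_S+\up{iL}=\down{(i-1)L}$. By Serre duality
$$
h^2(\cI)=\sum_{i=1}^nh^0(\down{(i-1)L})=1 .
$$
The maps $H^2(\cI)\to H^2(\cA)\to H^2(\OO_V)$ are surjective, because $\cA/\cI$ is a torsion sheaf and $R^1\pi_*\OO_V$ has finite support. The last space is non-zero, so both maps are bijective. Since $q(V)=0$, the Leray spectral sequence gives $H^1(\cA)=0$ and $R^1\pi_*\OO_V=0$. It follows that $H^1(\cA/\cI)=0$.

Let $F$ be an effective divisor supported in $\Supp W$, and let $\cI_F$ be the image of $\cI$ in $\pi_*\OO_F$. The map $\cA/\cI\to\pi_*\OO_F/\cI_F$ has a cokernel of finite length. The functor $H^1$ is right exact on torsion sheaves, so $H^1(\pi_*\OO_F/\cI_F)=0$. Also $R^1\pi_*\OO_F=0$, being a quotient of $R^1\pi_*\OO_V$. Therefore
\begin{equation}\label{onto}
H^1(S,\cI_F)\longrightarrow H^1(F,\OO_F)\quad\text{is surjective.}
\end{equation}
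For $F=W_{\rm red}$ we have $\cI_F=0$, and this proves the last statement.

{\it Step $2$.} Let $\psi\colon V\to X$ be the morphism to the minimal model. From now on put $F=\psi^*\psi_*C$. This divisor is nef and $G$-invariant, and $0\le F\le C$. We have to prove that $F=0$. Suppose that $F\ne 0$. The components of $C$ outside $\Supp W$ are $\pi$-exceptional and disjoint from $\Supp W$. Since $F$ is nef, it contains none of them. So \eqref{onto} applies to $F$.

We claim that
\begin{equation}\label{twist}
H^0(\OO_F(F)\otimes\cM)=0
\end{equation}
for every invertible sheaf $\cM$ on $F$ having degree zero on each component. For $\cM=\OO_F$ this holds because $h^0(\OO_V(F))=1$ and $q(V)=0$.

In general $\cM$ is the exponential of a class in $H^1(\OO_F)$ \cite[II.2]{BHPV}. Cover $\pi(F)$ by two affine open sets $U_1,U_2\subset S$. By \eqref{onto} this class is represented by a \v Cech cocycle $\tau\in\cI(U_1\cap U_2)$. The function $\tau$ is nilpotent on $F$, and $\cM$ is given by the transition function $\exp\tau$. Put
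$$
\cQ=\pi_*\OO_F(F)=\pi_*\OO_V(F)/\cA=\cQ_0\oplus\dots\oplus\cQ_{n-1},
$$
where $\cQ_j$ is the part of weight $j$. A section of $\OO_F(F)\otimes\cM$ is a pair $s_1\in\cQ(U_1)$, $s_2\in\cQ(U_2)$ with $s_1=(\exp\tau)s_2$ on $U_1\cap U_2$.

Let $h$ be a local section of $\pi_*\OO_V(F)$ of weight $j$, $0\le j\le n-1$. Since $F\le C$, we have $v(h)>-\alpha_v$, and so $h\in\cL_j$ by lemma \ref{round}. For $i\ge1$ we get $\cL_{-i}h\subset\cL_{j-i}$. This sheaf lies in $\cA$ if $i\ge j$, and has weight between $1$ and $j-1$ otherwise. Consequently
$$
\cI\cdot\cQ_j\subset\cQ_0\oplus\dots\oplus\cQ_{j-1}.
$$
So the components of $s_1$ and $s_2$ of the highest weight occurring in the pair $(s_1,s_2)$ agree on $U_1\cap U_2$. If the pair were non-zero, they would give a non-zero section of $\OO_F(F)$. This proves \eqref{twist}.

{\it Step $3$.} On each component $F_i$ of $F$ choose $F\cdot F_i\ge 0$ smooth points of $F_{\rm red}$, and through each of them a germ of a curve transversal to $F_i$. These germs cut out an effective Cartier divisor $P$ on the scheme $F$, possibly zero. The sheaf $\cM=\OO_F(P)\otimes\OO_F(-F)$ has degree zero on each component. But $\OO_F(F)\otimes\cM=\OO_F(P)$ has the non-zero section $1$, contrary to \eqref{twist}. Hence $K_X\sim 0$, and $X$ is a K3 surface.
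\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The surface $X$ is a K3 surface by propositions \ref{q} and \ref{triv}. We have $n\ge2$, since $D^+$ is non-zero and klt. The group $G$ acts biregularly on the minimal model $X$ and faithfully on $\CC\omega$. The form $\omega^n$ has divisor $-nD^+$ on $S$ and divisor $-n\Delta$ on $X/G$. So the two pairs have the same discrepancies.
\end{proof}

\begin{remark}
If $L$ is not big, then $C$ is not big. By proposition \ref{triv} the minimal model of the cover is then a K3 surface, an abelian surface or an irregular surface of Kodaira dimension one. The next example shows that the last case occurs.
\end{remark}

\begin{example}
Consider the minimal elliptic surface $y^2=x^3+t$ over the elliptic curve $z^2=t^3+1$. It has $p_g=q=1$. The divisor of $\omega=dx\wedge dt/(yz)$ is the fibre over $t=\infty$, which has type ${\rm IV}^*$. Let the cyclic group of order $9$ act on $x,y,t,z$ with weights $4,6,3,0$. These functions have poles of orders $2,3,6,9$ along the central component $v$ of this fibre. The weights are twice these orders modulo $9$, so $v$ is fixed pointwise. Thus $e_v=9$ and $\alpha_v=4$.

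Contract the other six components of the fibre, and let $S$ be the quotient. The boundary $D^+=-\frac19\dv(\omega^9)$ is standard except for the coefficient $5/9$ at the image of $v$. Replace this coefficient by $1/2$ to get $D$. Then $L$ is nef but not big, and $w_v=1/2$. A non-constant function with poles only over $t=\infty$ is a polynomial in $t,z$, and has order at most $-6$ along $v$. So $D^+$ is an initial $9$-complement, and its cover has Kodaira dimension one.
\end{example}

\section{\bf Construction of exceptional log del Pezzo surfaces}

\begin{subs}\label{data}
Let $(X,G)$ be a K3 pair of order $n$. Let $(T,B)$ be the crepant terminal model of the klt pair $(X/G,\Delta)$. The surface $T$ is smooth, $B=\sum b_iB_i\ge 0$, and the curves on $T$ are exactly the divisors of log discrepancy at most $1$. This model is explicit. Suppose that the stabilizer of a point of $X$ acts with type $\frac1r(a,b)$. Then the curves over the image of this point are the toric divisors given by the primitive vectors $(p,q)\in\ZZ^2+\ZZ\cdot\frac1r(a,b)$ with $p,q>0$ and $p+q\le 1$.

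A {\it datum} on $(X,G)$ consists of
\begin{enumerate}
\item a reduced curve $\Sigma\subset T$, possibly empty, with negative definite intersection matrix;
\item a positive integer $m_i\le 1/(1-b_i)$ for each component $B_i\not\subset\Sigma$ of $B$.
\end{enumerate}
By adjunction a component of $\Sigma$ outside $B$ is a $(-1)$-curve or a $(-2)$-curve. Put
$$
\Lambda=\sum_{B_i\not\subset\Sigma}\Big(b_i-1+\frac1{m_i}\Big)B_i+\Lambda',
$$
where $\Lambda'$ is supported in $\Sigma$ and is chosen so that $\Lambda$ is orthogonal to all components of $\Sigma$. Then $\Lambda\ge0$. Put also
$$
A_j=\up{(j+1)(\Lambda-K_T-B)},\qquad h_j=1+\tfrac12A_j\cdot(A_j+K_T).
$$
The datum is called {\it admissible} if
$$
\Lambda\cdot B_i\ge 0\ \text{ for all }i,\qquad \Lambda^2>0,\qquad h_1=\dots=h_{n-1}=0 .
$$
Since $K_T\equiv-B$, these conditions involve only the numbers $b_i$, $m_i$ and the intersection matrix of the components of $B+\Sigma$.
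\end{subs}

\begin{theorem}\label{class}
For a datum as above let $\sigma\colon T\to S$ be the contraction of $\Sigma$, and put
$$
D=\sum_{B_i\not\subset\Sigma}\Big(1-\frac1{m_i}\Big)\sigma(B_i),\qquad D^+=\sigma_*B .
$$
\begin{enumerate}
\item Up to isomorphism, this is a bijection between the K3 pairs of order $n$ with an admissible datum and the log del Pezzo surfaces with an initial $n$-complement. In particular, every exceptional log del Pezzo surface is obtained in this way.
\item If $n\ge 7$, then every admissible datum gives an exceptional pair. If $n\le 6$, then the pair is exceptional if and only if $D+\frac1j(\dv g+jL)$ is klt for all non-zero $g\in H^0(\down{jL})$, $j=4,6$.
\item Every K3 pair has only finitely many data up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). The contraction $\sigma$ is the result of the $(K_T+B+\varepsilon\Sigma)$-minimal model program, so $S$ is projective. It is crepant for $K_T+B$. Hence $(S,D^+)$ is klt and $n(K_S+D^+)\sim 0$. We have $D\le D^+$ and $\Lambda=\sigma^*(D^+-D)$, so
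$$
\sigma^*L=\Lambda-K_T-B\equiv\Lambda .
$$
The first two conditions of admissibility therefore say that $L$ is nef and big. Assume that they hold. Then $T$ is rational. The coefficients of $B-\Lambda$ are less than $1$, so
$$
K_T+A_j=\up{j\sigma^*L-(B-\Lambda)}\ge\down{j\sigma^*L}.
$$
Also $\sigma_*(K_T+A_j)=\down{jL}$. By the vanishing theorem and Riemann--Roch, $h^0(S,\down{jL})=h^0(T,K_T+A_j)=h_j$ for $j\ge0$. So the third condition says that $D^+$ is initial. The corresponding cover has function field $\CC(X)$. Hence the triple $(S,D,D^+)$ determines the K3 pair and the datum.

Conversely, let $D^+$ be an initial $n$-complement on a log del Pezzo surface $(S,D)$, and let $(X,G)$ be the K3 pair of theorem \ref{main}. The terminal models of the crepant birational pairs $(S,D^+)$ and $(X/G,\Delta)$ are smooth projective surfaces with the same prime divisors. So they coincide, and there is a morphism $\sigma\colon T\to S$ with $\sigma_*B=D^+$. Its exceptional curve and the coefficients of $D$ form a datum, which is admissible by the above.

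(2). If $(S,D)$ is not exceptional, then by theorem \ref{reg} it has a non-klt $4$- or $6$-complement. This is impossible for $n\ge7$. The converse was noted in \S 1.

(3). By the cone theorem for two-dimensional klt Calabi--Yau pairs \cite[theorem 4.1]{Tot}, the surface $T$ has finitely many birational contractions up to automorphisms of $(T,B)$. Such an automorphism multiplies $\omega^n$ by a constant, so it lifts to an automorphism of $X$ normalizing $G$. For each $\Sigma$ there are finitely many choices of the $m_i$.
\end{proof}

Combining this with theorem \ref{k3} we get the following statement, which was known for $n=66$ \cite[theorem 1.2]{Log}.

\begin{corollary}
Up to isomorphism, there are only finitely many log del Pezzo surfaces whose minimal index $n$ satisfies $\varphi(n)\ge 12$.
\end{corollary}

\section{\bf Minimal indices of complements}

\begin{theorem}\label{ind}
A number $n$ is the minimal index of a log del Pezzo surface if and only if $\varphi(n)\le 20$ and $n\notin\{33,38,40,44,60\}$, that is, if and only if $n\in\mathcal N$.
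\end{theorem}

Let $(S,D)$ be a log del Pezzo surface of minimal index $n\ge 7$. It is exceptional by theorem \ref{reg}, so we have a K3 pair $(X,G)$ and a morphism $\psi\colon V\to X$. We may assume that $\Supp W$ has simple normal crossings. Put $\Theta=\Supp\psi_*W$. At a point of $X$ fixed by $G$ there are local coordinates which are eigenfunctions. Their weights, called {\it the weights of the point}, add up to $1$ modulo $n$.

\begin{lemma}\label{theta}
\begin{enumerate}
\item The curve $\Theta$ is $G$-invariant and supports a big divisor. Its components are rational and have only unibranch singularities. Two components meet in at most one point. If $\Theta$ has simple normal crossings, then its dual graph has no cycles.
\item Let $h$ be a function on $X$ with poles only in $\Theta$. Assume that $h$ is an eigenvector of a subgroup $H\subset G$ and that its translates by representatives of $G/H$ are linearly independent. Let $1\le j\le n-1$ be such that $\chi^j|_H$ is the character of $h$. Then there is a visible divisor $v$ with centre in $\Theta$ such that $w_v>0$ and
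\begin{equation}\label{kill}
v(h\omega)\le-(j+1)w_v\le-\frac{j+1}{n-1}\,\alpha_v .
\end{equation}
If the centre is a point, then $v$ is monomial in any local coordinates which are eigenfunctions of the stabilizer of this point.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\psi$-exceptional curve $v$ has $\alpha_v\ge 2$, so it lies in $\Supp W$ or is $\pi$-exceptional. Since the fibres of $\psi$ are connected, it follows that $\psi^{-1}(\Theta)\subset\Supp W$. By proposition \ref{triv} the latter is a disjoint union of trees of smooth rational curves. The divisor $\psi_*W$ is big. This proves (1).

In (2) the component of $h$ of weight $j$ is a non-zero linear combination of the translates. By lemma \ref{key} one of the translates satisfies the first inequality of \eqref{kill} for some visible $v$. Moving $v$ by an element of $G$, we may assume that this translate is $h$. Since $v(h)<0$, the centre of $v$ lies in $\Theta$, and so $w_v>0$. By \eqref{em} the number $k=m_vw_v$ is a positive integer and
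\begin{equation}\label{ratio}
\frac{w_v}{\alpha_v}=\frac{k}{e_v-k}\ge\frac1{n-1}.
\end{equation}
Let $x,y$ be coordinates as in the statement. The form $dx\wedge dy/(xy)$ is invariant under the inertia group of $v$, so its logarithmic order is divisible by $e_v$. This order is non-negative and less than $\alpha_v<e_v$. Hence it is zero, and $v$ is monomial.
\end{proof}

\begin{lemma}\label{local}
Let $\Omega$ be a germ of a meromorphic $2$-form at the origin of $\CC^2_{x,y}$ with at most simple poles along a curve $F$ and no other poles. Assume that its residue on the normalization of each branch of $F$ has a pole of order at most $2$. Let $v$ be a divisorial valuation centred at the origin with $v(\Omega)<0$, and put $\alpha=v(dx\wedge dy)$.
\begin{enumerate}
\item Let $F$ be a singular branch on which $x$ and $y$ have orders $a$ and $b$, and let $v$ be monomial. Then the residue has a pole, $\gcd(a,b)=1$ and $v(\Omega)\ge-\alpha/(a+b)$.
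\item Let $F$ consist of two smooth branches with intersection number $\kappa\ge 2$. Then $v(\Omega)\ge-\alpha/(\kappa+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Put $\gamma=\gcd(a,b)$, $a=\gamma a'$, $b=\gamma b'$, and give $x,y$ the degrees $a,b$. An equation $\lambda$ of $F$ has initial form $(y^{a'}-cx^{b'})^\gamma$, $c\ne 0$, of degree $ab$. Write $\Omega=(g/\lambda)\,dx\wedge dy/(xy)$ with $g$ holomorphic. Let $ab-\delta$ be the degree of the initial form of $g$. Then $\gamma\mid\delta$. Put $p=v(x)$, $q=v(y)$. Every monomial $x^iy^k$ of $g$ satisfies $i/b+k/a\ge 1-\delta/(ab)$, and $v(\lambda)=\min(pb,qa)$. Hence
$$
v(\Omega)\ge-\delta\min(p/a,\,q/b).
$$
So $\delta>0$ and $v(\Omega)\ge-\delta\alpha/(a+b)$. It suffices to show that the residue has a pole of order at least $\delta+1$, for then $\delta=\gamma=1$.

Make a unimodular substitution $x=u^{a'}z^{c_1}$, $y=u^{b'}z^{c_2}$. The strict transform $F_1$ of $F$ passes through a point $(0,z_0)$ with $z_0\ne 0$, and $u$ has order $\gamma$ on it. Near this point
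$$
\Omega=u^{-\delta/\gamma}\cdot\frac{g_1\,du\wedge dz}{u\lambda_1},
$$
where $\lambda_1$ is an equation of $F_1$ and $g_1$ is holomorphic. The initial form of $g$ has degree less than $ab$, so it is not divisible by that of $\lambda$. This means that $g_1\notin(u,\lambda_1)$. So the residue of the second factor along $F_1$ does not belong to the dualizing module of $F_1$. This module contains all holomorphic forms on the normalization. Hence this residue has a pole, and the first factor adds $\delta$ to its order.

(2). Change the coordinates so that the branches are $y=0$ and $y=x^\kappa$. Then $\Omega=g\,dx\wedge dy/(y(y-x^\kappa))$ with $g\in(x^{\kappa-2},y)$. For $g=y$ this form is logarithmic, so it suffices to estimate its order for $g=x^{\kappa-2}$. Put $p=v(x)$ and $q=\max(v(y),v(y-x^\kappa))$. Then $\alpha\ge p+q$. The form $x\Omega$ is a constant multiple of $d\log y\wedge d\log(y-x^\kappa)$, so $v(\Omega)\ge-p$. This is enough if $q\ge\kappa p$. If $q<\kappa p$, then
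$$
v(\Omega)\ge(\kappa-1)p-q\ge-\frac{p+q}{\kappa+1}.\qedhere
$$
\end{proof}

\begin{lemma}\label{sing}
If $\Theta$ has a singular component, then $G$ has a fixed point one of whose weights is a positive divisor $m$ of $n-1$ with $m\le(n-1)/5$.
\end{lemma}
\begin{proof}
Let $P$ be a singular point of a component $F$ of $\Theta$. Take a coordinate $s$ on the normalization $\PP^1$ of $F$ vanishing over $P$. Since the singularity is unibranch, $ds/s^2$ is a section of the dualizing sheaf of $F$. Since $H^1(\OO_X)=0$, there is $h\in H^0(\OO_X(F))$, unique up to adding a constant, with $\Res_F(h\omega)=ds/s^2$. The line $\CC\,ds/s^2$ does not depend on the choice of $s$. So we may take $h$ to be an eigenvector of the stabilizer $H$ of $(F,P)$. Its translates are linearly independent, because their residues are.

Let $j$ and $v$ be as in lemma \ref{theta}(2). As $v(h\omega)<0$, the centre of $v$ is a singular point of $F$. By lemma \ref{local}(1) this point is $P$, and
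\begin{equation}\label{cusp}
(j+1)(a+b)\le n-1,
\end{equation}
where $a,b$ are the orders on $F$ of eigencoordinates at $P$. They are coprime and greater than $1$, so $a+b\ge 5$. If $H\ne G$, we could take $j\ge n/2$, contrary to \eqref{cusp}. Hence $H=G$.

Now choose $s$ to be an eigenvector, say of weight $-m$ with $1\le m\le n$. Then $h$ has weight $m-1$. The weights of $P$ are $-ma$ and $-mb$, so $m(a+b)\equiv-1\pmod n$. By \eqref{cusp} either $m=1$ or $m(a+b)=n-1$. In both cases $m\mid n-1$ and $m\le(n-1)/5$. The point $s=\infty$ of $F$ is also fixed by $G$. If it were singular, the same argument would give $n-m\le(n-1)/5$. So it is smooth, and its local parameter $1/s$ has weight $m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ind}]
The conditions $\varphi(n)\le 20$, $n\ne 60$ are necessary by \cite[theorem 1.1]{Log}, or by theorem \ref{main} and \cite{MO}. We exclude the four other numbers. By theorem \ref{k3} it is enough to examine one K3 pair of each of the orders $33$, $44$, $19$, $40$.

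{\bf Case I.} Let $n=33$ or $n=44$. The surface $X$ and the weights of $x,y,t$ are
$$
y^2=x^3+t^{11}+1,\ (22,0,12);\qquad y^2=x^3+x+t^{11},\ (22,11,34)
$$
respectively, and $\omega=dx\wedge dt/y$. The fixed points lie in the smooth fibre $t=0$ and in the cuspidal fibre $t=\infty$. At a smooth point of these fibres $t$ or $1/t$ is a local coordinate. At the cusp the coordinates are $x/t^4$ and $y/t^6$. So the possible pairs of weights are
\begin{align*}
&(12,22),\ (21,13),\ (7,27)&&\text{for }n=33,\\
&(34,11),\ (10,35),\ (18,27)&&\text{for }n=44 .
\end{align*}
By lemma \ref{sing} all components of $\Theta$ are $(-2)$-curves. But $\rho(X)\le 2$, so $\Pic X$ is generated by a fibre and the zero section, and this section is the only $(-2)$-curve. It does not support a big divisor.

{\bf Case II.} Let $n=38$, and let $G_0\subset G$ be the subgroup of order $19$. The pair $(X,G_0)$ is $y^2=x^3+t^7x+t$, where $x,y,t$ have weights $8,12,5$ modulo $19$. The fixed points of $G_0$ lie over $t=0,\infty$, and their weights modulo $19$ are (see \cite{AST})
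\begin{equation}\label{w19}
(5,15),\quad(6,14),\quad(7,13),\quad(8,12).
\end{equation}
Since $37$ is prime and the weight $1$ does not occur, all components of $\Theta$ are $(-2)$-curves by lemma \ref{sing}. Since $\rho(X)\le 4$, the group $G_0$ acts trivially on $\Pic X$. So it preserves each component of $\Theta$ and fixes their intersection points.

Suppose that two components $F_1$, $F_2$ meet at $P$ with multiplicity $\kappa\ge 2$. Put $F=F_1+F_2$. The restriction $H^0(\omega_F)\to H^0(\omega_{F_1}(\kappa P))$ is injective, and both spaces have dimension $\kappa-1$. So up to a scalar there is a unique section of $\omega_F$ with a double pole at $P$ on $F_1$. By the local formula in the proof of lemma \ref{local}(2) it has a double pole on $F_2$ too. Write it as $\Res_F(h\omega)$, where $h\in H^0(\OO_X(F))$ is an eigenvector of the stabilizer $H$ of $F$. For every $j$ allowed in lemma \ref{theta}(2) the centre of $v$ is $P$, and lemma \ref{local}(2) gives
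$$
(j+1)(\kappa+1)\le 37 .
$$
If $H\ne G$, we could take $j\ge19$. So $H=G$. Let $h$ have weight $m-1$, where $1\le m\le38$. A local parameter of $F_1$ at $P$ has weight $-m$ modulo $19$. Hence $m\ne 1$ by \eqref{w19}, and $m(\kappa+1)\le 37$. Take $G_0$-eigencoordinates $u,z$ with $F_1=\{z=0\}$. Then $F_2$ is given by $z=cu^\kappa+\cdots$, and its invariance yields $m(\kappa+1)\equiv-1\pmod{19}$. So $m(\kappa+1)=18$ and $m\in\{2,3,6\}$. By \eqref{w19} we get $m=6$ and $\kappa=2$.

Thus $h\colon X\to\PP^1$ is an elliptic fibration with the fibre $F$ of type III over $\infty$. The weight $5$ of $h$ is prime to $38$, so the fibres over $\CC^*$ form orbits of length $38>24$. Hence they are smooth, and the fibre over $0$ has Euler number $21$. It has at least $19$ components, contrary to $\rho(X)\le 4$.

So the components of $\Theta$ meet transversally. By \eqref{w19} a fixed point of $G_0$ is isolated and has only two invariant tangent directions. Therefore $\Theta$ has simple normal crossings. Each component contains exactly two fixed points, so it meets at most two others. By lemma \ref{theta}(1) the curve $\Theta$ is a disjoint union of chains of $(-2)$-curves. It is negative definite, a contradiction.

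{\bf Case III.} Let $n=40$. Then $X$ is the minimal resolution of the double plane $t^2=y^5+z^5+z$, where $y,z,t$ have weights $6,30,35$. The branch curve consists of a smooth quintic and the line at infinity, meeting transversally. Let $R$ be the ramification curve over this line, and let $R_1,\dots,R_5$ be the curves over the nodes. The pull-back of the line is $A=2R+\sum R_i$.

There are three fixed points, lying over the coordinate points of the plane. One is the origin, with weights $(6,35)$. The other two lie on $R$. They have coordinates $(z/y,\,t/y^3)$ and $(y/z,\,t/z^3)$, of weights $(24,17)$ and $(16,25)$. The weights $1$ and $3$ do not occur, so $\Theta$ consists of $(-2)$-curves by lemma \ref{sing}.

Since $\rho(X)\le 6$, the classes $A,R_1,\dots,R_5$ form an orthogonal basis of $\Pic X\otimes\QQ$. An irreducible curve $F$ different from $R$ and the $R_i$ has $F\cdot A\ge\sum F\cdot R_i$, and so
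$$
2F^2=(F\cdot A)^2-\sum(F\cdot R_i)^2\ge 0 .
$$
The group $G$ permutes the $R_i$ transitively. By lemma \ref{theta}(1) we get $\Theta=R+\sum R_i$.

Apply lemma \ref{theta}(2) to the function $z\in H^0(\OO_X(A))$ of weight $30$. Since $(X,\Theta)$ is log canonical, we obtain
$$
\alpha_v+31w_v\le-v(z)\le 2\alpha_v .
$$
By \eqref{ratio} we have $32k\le e_v$, so $e_v=40$ and $k=1$. Thus $m_v\alpha_v=39$ and $70\le-m_vv(z)\le 78$. By lemma \ref{round} we have $-m_vv(z)\equiv30\pmod{40}$. Hence $-m_vv(z)=70$ and $m_v=1$.

The centre of $v$ is one of the two fixed points on $R$. The values of $v$ on the two coordinates add up to $\alpha_v=39$, and by lemma \ref{round} they are opposite to the weights modulo $40$. So they are $(16,23)$ at the first point and $(24,15)$ at the second. The square of the second coordinate is a unit times $1/y$ at the first point and a unit times $1/z$ at the second. In both cases $v(z)=-30$, while we found $v(z)=-70$.

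{\bf Existence.} For $n=1$ take $(\PP^2,0)$. For $n=2,3,4,5,6$ take four general lines in $\PP^2$ with coefficients $1-1/m_i$, where $(m_i)$ is
$$
(2,2,2,2),\quad(3,3,3,3),\quad(2,4,4,4),\quad(2,5,5,5),\quad(2,3,6,6)
$$
respectively. Here $L$ is ample and $\deg\down{jL}=\sum\down{j/m_i}-j$. This number is negative for $0<j<n$, and a general section of $\down{nL}$ gives a klt complement.

For $n\ge 7$ consider the hypersurface $Y\subset\CC^4$ given in the table. Singularities of this kind were studied in \cite{IP}, \cite{Kud3}. The variable $w$ has degree $n$, and the degrees of $x,y,z$ are listed.

\begin{center}\scriptsize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{|r|l|l||r|l|l|}
\hline
$n$&equation&degrees&$n$&equation&degrees\\
\hline
7&$x^3y+y^3+z^3+xw^6$&12,18,18&22&$x^4y+xy^3+z^2+w^{21}$&84,126,231\\
8&$x^4+y^4+xz^2+w^7$&14,14,21&24&$x^8+y^3+z^2+w^{23}$&69,184,276\\
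9&$x^3y+y^3+z^3+w^8$&16,24,24&25&$x^6+y^5+z^2+xw^6$&30,36,90\\
10&$x^5+y^5+z^2+w^9$&18,18,45&26&$x^5y+y^3+z^2+xw^{25}$&100,250,375\\
11&$x^4+xz^2+y^2z+yw^{10}$&40,50,60&27&$x^{10}+y^3+z^2+xw^{13}$&39,130,195\\
12&$x^4+y^3+z^3+w^{11}$&33,44,44&28&$x^7+y^4+z^2+w^9$&36,63,126\\
13&$x^3y+y^2z+xz^2+w^{12}$&36,48,60&30&$x^5y+y^3+z^2+w^{29}$&116,290,435\\
14&$x^7+xy^3+z^2+w^{13}$&26,52,91&32&$x^6yw+y^3+z^2+xw^{13}$&46,154,231\\
15&$x^5+y^3+xz^2+w^{14}$&42,70,84&34&$x^6y+xy^3+z^2+w^{11}$&44,110,187\\
16&$x^4+xz^2+y^2z+w^{15}$&60,75,90&36&$x^3z+y^4+z^3+w^5$&40,45,60\\
17&$x^4y+y^2z+xz^2+w^8$&24,40,56&42&$x^7+y^3+z^2+w^{41}$&246,574,861\\
18&$x^9+y^3+z^2+w^{17}$&34,102,153&48&$x^9w+y^3+z^2+xw^{14}$&78,250,375\\
19&$x^3z+xy^3+yz^2+w^6$&24,30,42&50&$x^5y+y^5+z^2+w^7$&56,70,175\\
20&$x^5+y^4+z^2+w^{19}$&76,95,190&54&$x^{10}w+y^3+z^2+xw^{12}$&66,238,357\\
21&$x^7+y^3+xz^2+w^{10}$&30,70,90&66&$x^{11}+y^3+z^2+w^{13}$&78,286,429\\
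\hline
\end{tabular}
\end{center}

Outside the origin $Y$ is smooth, except that for $n=32$ it has a line of $A_1$-singularities. Its coordinate ring is normal, so it equals $\bigoplus_jH^0(S,\down{jL})$ for an ample $\QQ$-divisor $L$ on $S=(Y\setminus0)/\CC^*$. Let $D$ be the standard boundary given by the denominators of $L$. The pair $(S,D)$ is klt, since $Y\setminus0$ is canonical. In each row the sum of the four degrees exceeds the degree of the equation by $1$. By Watanabe's description of the canonical module \cite{Wat} this means that we may take $L=-(K_S+D)$.

The least of the four degrees is $n$. So $(S,D)$ has no complement of index less than $n$, and it is exceptional by theorem \ref{reg}. The section $w$ then gives an $n$-complement.
\end{proof}

\begin{corollary}\label{three}
For a three-dimensional klt singularity $(Y\ni P)$ consider the least $n$ such that $K_Y$ has an $n$-complement which is not klt at $P$. The set of all these numbers is $\mathcal N$. If the singularity is exceptional, then the exceptional divisor of its plt blow-up is obtained from a K3 pair of order $n$ by the construction of theorem $\ref{class}$.
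\end{corollary}
\begin{proof}
If the singularity is not exceptional, then $n\le 6$ by \cite[theorem 7.1]{Sh2}, \cite[theorem 3.1]{PrSh}. Let it be exceptional, and let $S$ be the divisor of its plt blow-up. Then $(S,\Diff_S(0))$ is an exceptional log del Pezzo surface \cite[theorem 4.9]{PrBl}. Every complement which is not klt at $P$ has discrepancy $-1$ along $S$ \cite[\S 2]{PrSh}, so by adjunction it gives a complement of the same index on $S$. Conversely, complements extend from $S$ \cite[proposition 4.4.1]{PrLect}. Hence $n$ is the minimal index of $(S,\Diff_S(0))$, and theorems \ref{class} and \ref{ind} apply.

Given $n\in\mathcal N$, take the pair $(S,D)$ constructed above, and let $P$ be the vertex of $Y=\operatorname{Spec}\bigoplus_jH^0(\down{jL})$. This is a canonical Gorenstein singularity, and the divisor defined by the grading has log discrepancy $1$. A $j$-complement which is not klt at $P$ has the form $\frac1j\dv g$ with $g(P)=0$. The function $g$ has order at least $n$ along this divisor, so $j\ge n$. The value $j=n$ is attained by extension from $S$.
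\end{proof}

\end{document}
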